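\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak}\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cl}{Cl}\DeclareMathOperator{\Ad}{Ad}

\title[The mod 2 index]{A fixed point formula for the mod 2 index and Bott's theorem in real $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
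We compute the mod 2 index of a real elliptic operator that commutes with a compact connected Lie group, together with its equivariant refinement, from fixed point data. The relevant fixed points are those of the torus generated by the coroots of Kostant's cascade. On this torus the index has a character with coefficients in $\F_2$, and the character localizes.

We also determine the real index of every homogeneous elliptic operator on a quotient $G/H$ of compact connected Lie groups. When the ranks differ, the complex index is zero by a theorem of Bott. The real index can be nonzero, but only if the ranks differ by at most two and the cascades of $G$ and $H$ have the same length.
\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems compute the index of a complex elliptic operator that commutes with a compact connected Lie group $G$. The Lefschetz formula \cite{AB,ASe1} reduces it to the fixed points of a maximal torus, and Bott's theorem \cite{Bott} evaluates it on $G/H$ in terms of highest weights. The index of a real operator is finer, because it contains the mod 2 indices of Atiyah and Singer \cite{AS5}. Among these are the Kervaire semicharacteristic and the $KO$-characteristic numbers of spin manifolds of dimension $8k+1$ and $8k+2$. Complexification kills these invariants, and the two classical theorems do not hold for them as stated. For instance, a maximal torus of $\mathrm{SU}(3)$ has no fixed point on $S^5$, yet the semicharacteristic of $S^5$ is $1$.

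The earlier results that we know on mod 2 indices and group actions concern particular operators. The index of the untwisted Dirac operator vanishes if a nonabelian connected group acts effectively \cite{LY,Hitchin}, or if there is a circle action of odd type \cite{Ono1}. Under the latter hypothesis, Bendersky and Ochanine proved that the $KO$-valued elliptic genus vanishes; see \cite{Ono2}. Becker and Schultz \cite{BS} computed the semicharacteristic of homogeneous spaces. These results leave two problems open. The first is to find a fixed point formula for the mod 2 index of an arbitrary equivariant operator. The second is to find the analogue of Bott's theorem for an arbitrary homogeneous operator. This paper solves both.

\subsection{Main results}
Let $T\subseteq G$ be a maximal torus, and let $w_0$ be the longest element of the Weyl group. It is the product of the reflections in the strongly orthogonal roots that form Kostant's cascade \cite{Ko2}.

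\begin{dfn}\label{dfn:S}
The \emph{cascade torus} $S$ is the identity component of $\{t\in T: w_0(t)=t^{-1}\}$. Equivalently, it is generated by the coroots of the cascade. We put $k(G):=\dim S$.
\end{dfn}

For simple $G$ we have $S=T$, except in types $A_\ell$, $D_{2\ell+1}$ and $E_6$, where $k(G)$ is $\lceil \ell/2\rceil$, $2\ell$ and $4$.

The index of a real elliptic operator of Clifford degree $n$ on a closed $G$-manifold $X$ lies in $KO_G^{-n}(\pt)$. This group has torsion only for $n\equiv1,2 \pmod 4$. In Section~\ref{sec:char} we attach to each of its elements a \emph{mod 2 character}, which is a Laurent polynomial on $S$ over $\F_2$. Together with the complex index, it determines the real index. For $n\equiv 1,2\pmod 8$, its value at the identity is the ordinary mod 2 index.

Theorem~\ref{thm:fixed} expresses the mod 2 character in terms of the fixed set $X^S$. In particular, every real index vanishes if $X^S$ is empty (Corollary~\ref{cor:vanish}). For a Dirac operator in dimension $8k+2$ with isolated fixed points, the fixed points come in pairs. The mod 2 index is then obtained by keeping one Atiyah--Bott term from each pair and computing in characteristic two (Corollary~\ref{cor:isolated}). The formula has no content when $G$ is a torus, since $S$ is then trivial.

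Now let $X=G/H$ with $H$ connected, put $r:=\operatorname{rank}G-\operatorname{rank}H$, and let $\eta$ generate $KO^{-1}(\pt)$. Theorem~\ref{thm:homog} computes the real index of every homogeneous operator. For $r\geq1$ the index is zero unless $r\leq 2$ and $k(G)=k(H)$. Suppose that these conditions hold, and twist the Dirac operator by an absolutely irreducible real $H$-module of highest weight $\mu$. By Corollary~\ref{cor:dirac}, the index is
\[
\eta^{r}\,V_\lambda,\qquad\text{where}\quad \lambda+\rho_G=\mu+\rho_H,
\]
if this equation defines a highest weight $\lambda$ of $G$ for some Weyl chamber. Otherwise it is zero. Section~\ref{sec:ex} contains examples.

Complex conjugation exchanges opposite weight spaces, so it cannot be studied one weight at a time. Both proofs replace it by its composite with a lift of $w_0$. This is the classical way to read the type of a representation from its highest weight line; see \cite[\S\S6--7]{SSS} for a version for Lie superalgebras and for its relation to the cascade. Tori inverted by a Real involution occur in \cite{ASe2}, and Levine \cite{Levine} uses the normalizer of a torus to localize in Witt cohomology. Once the right group has been chosen, our localization argument follows \cite{ASe1}. On $G/H$ we use Kostant's cubic Dirac operator \cite{Ko1}, as Landweber \cite{La} does in equal rank. Its complex kernel in unequal rank is known from \cite{MZ}. We determine the real structure and the Clifford action on this kernel.

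\section{$K$-theoretic generalities}\label{sec:K}

This section fixes notation and states the standard facts that we use.

\subsection{Groups with antilinear elements}
A \emph{graded group} is a compact Lie group $\Gamma$ with a homomorphism $\epsilon:\Gamma\to\{\pm1\}$. A \emph{$\Gamma$-bundle} on a locally compact $\Gamma$-space $Y$ is a complex vector bundle on which $\gamma\in\Gamma$ acts linearly if $\epsilon(\gamma)=1$ and antilinearly otherwise. We write $K_\Gamma(Y)$ for the resulting $K$-theory with compact supports, and $K_\Gamma^{-n}(Y):=K_\Gamma(Y\times\R^n)$. For $\Gamma=G\times\{1,c\}$, where $\ker\epsilon=G$, this is Atiyah's $KR_G$.

The general case reduces to this one. Indeed, $K_\Gamma(Y)=KR_\Gamma(Y\times\{\pm1\})$, where $\Gamma$ acts on the second factor through $\epsilon$ and the Real involution changes the sign. To see this, place a bundle on one sheet and its conjugate on the other. Thus the following facts are provided by \cite{At1,At2,ASe2}.
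\begin{itemize}
\item[(K1)] For an invariant open set $U\subseteq Y$, the sequence $K^{-n}_\Gamma(U)\to K^{-n}_\Gamma(Y)\to K^{-n}_\Gamma(Y\setminus U)$ is exact.
\item[(K2)] Every $\Gamma$-bundle $E$ on $Y$ has a Thom isomorphism $K^{-n}_\Gamma(Y)\to K^{-n}_\Gamma(E)$. It is natural in $\Gamma$ and $Y$, and transitive for direct sums. Its composite with restriction to the zero section is multiplication by $\lambda_{-1}(E):=\sum(-1)^i\Lambda^iE$.
\end{itemize}

\subsection{The index}
Let $X$ be a closed $\Gamma$-manifold, and let $\gamma$ act on $TX$ by $\epsilon(\gamma)d\gamma$. Suppose that $i:X\to X'$ is an equivariant embedding with normal bundle $N$. Then the normal bundle of $TX$ in $TX'$ is the pullback of the $\Gamma$-bundle $N_\C$. Hence (K2) gives a map $i_!:K_\Gamma^{-n}(TX)\to K_\Gamma^{-n}(TX')$. Taking for $X'$ a real representation, and applying (K2) to $TX'=X'\otimes\C$, we obtain
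\[
\ind_X:K_\Gamma^{-n}(TX)\to K_\Gamma^{-n}(\pt).
\]
As in \cite{AS1}, this map is $K_\Gamma(\pt)$-linear and commutes with restriction to subgroups. For closed $X'$ it satisfies
\begin{equation}\label{eq:gysin}
\ind_{X'}(i_!b)=\ind_X(b),\qquad (i_!b)|_{TX}=\lambda_{-1}(N_\C)\,b.
\end{equation}
For finite $X$, it sends a bundle to the sum of its fibres. For $\Gamma=G\times\{1,c\}$, with $c$ acting trivially on $X$, the index theorem \cite{AS1,AS5} identifies it with the analytic index $KR_G^{-n}(TX)\to KO_G^{-n}(\pt)$ of real operators.

\subsection{Multiplicities}
Put $A_+^{-n}:=KO^{-n}(\pt)$ and $A_-^{-n}:=KSp^{-n}(\pt)$. These are the coefficient groups for complex bundles with an antilinear automorphism of square $+1$ and $-1$. For $n\equiv1,2\pmod 8$ they are $\Z/2$ and $0$. For $n\equiv5,6\pmod 8$ they are $0$ and $\Z/2$. In the other degrees they are torsion free. Let $\mathsf t:K^{-n}(\pt)\to A^{-n}_\pm$ be induced by $E\mapsto E\oplus\overline E$. It is onto when $n\equiv2\pmod4$.

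From now on $G$ is a compact connected Lie group, and $V_\lambda$ is the irreducible complex module of highest weight $\lambda$. Its dual has highest weight $\lambda^*:=-w_0\lambda$. If $\lambda=\lambda^*$, we fix an antilinear isometry $J$ of $V_\lambda$ that commutes with $G$, and write $J^2=\varepsilon_\lambda=\pm1$. The isotypic decomposition gives
\begin{equation}\label{eq:iso}
KO_G^{-n}(\pt)=\bigoplus_{\lambda=\lambda^*}A^{-n}_{\varepsilon_\lambda}\,V_\lambda\ \oplus\bigoplus_{\{\lambda,\lambda^*\},\ \lambda\neq\lambda^*}K^{-n}(\pt)\,V_\lambda .
\end{equation}
We denote the components of an element $x$ by $m_\lambda(x)$. Those that lie in torsion free summands are determined by the complexification of $x$. For $\lambda\ne\lambda^*$ we regard $m_\lambda(x)$ as an integer, which is zero if $n$ is odd.

\subsection{Clifford modules}
Let $C_{n,r}$ be the real superalgebra on anticommuting odd generators, of which $n$ have square $1$ and $r$ have square $-1$. Put $C_n:=C_{n,0}$. For $\varepsilon=\pm1$, an \emph{$\varepsilon$-module} is a finite dimensional graded complex $C_{n,r}$-module with an even antilinear map of square $\varepsilon$ that commutes with the generators.

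By \cite{ABS,At1}, the Grothendieck group of $\varepsilon$-modules, modulo those that extend to $C_{n+1,r}$, is $A_\varepsilon^{-(n-r)}$. Any irreducible module generates it. Graded tensor products correspond to products, and the regular module of $C_1$ represents $\eta$. Modules for $C_{n+1,r+1}$ are identified with modules for $C_{n,r}$ by taking the $+1$-eigenspace of $fa$, where $f^2=1$ and $a^2=-1$ are the extra generators.

\begin{lem}\label{lem:eta}
Restriction from $C_{n,r}$ to $C_n$ induces multiplication by $\eta^r$.
\end{lem}
\begin{proof}
It suffices to forget one generator $a$ of square $-1$. If $P$ is a module, then $\eta[P]$ is represented by $P\mathbin{\hat\otimes}C_1$, with a new generator $f$. The element $fa$ is an involution that commutes with the remaining generators and exchanges $P\otimes1$ with $P\otimes f$. So $p\mapsto(1+fa)(p\otimes1)$ identifies the restriction of $P$ with the $+1$-eigenspace of $fa$.
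\end{proof}

\section{Mod 2 characters and the cascade torus}\label{sec:char}

In this section we find a small graded subgroup of $G\times\{1,c\}$ that detects the torsion in \eqref{eq:iso}.

Let $\varphi:\mathrm{SU}(2)\to G$ be a principal homomorphism. Its restriction to the diagonal torus is $2\rho^\vee$, the sum of the positive coroots. Put
\[
\omega:=\varphi\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad z:=\omega^2=(2\rho^\vee)(-1).
\]
Since $\omega$ sends the regular element $\rho^\vee$ to its negative, it normalizes $T$ and represents $w_0$. The element $z$ lies in $S$. It is central in $G$, because $\langle\alpha,2\rho^\vee\rangle$ is even for every root $\alpha$.

In this section and the next we put
\[
\kappa:=\omega c,\qquad \Gamma:=S\cup S\kappa\subseteq G\times\{1,c\}.
\]
Thus $\kappa$ is antilinear, inverts $S$, and has square $z$. Let $\Lambda$ be the character lattice of $S$, and put $\Lambda_\pm:=\{\mu\in\Lambda:\mu(z)=\pm1\}$.

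If $v$ has weight $\mu$, then $s\kappa v=\kappa s^{-1}v=\mu(s)\kappa v$ for $s\in S$. So $\kappa$ preserves each weight space, and its square there is $\mu(z)$. Consequently
\begin{equation}\label{eq:coeff}
K_\Gamma^{-n}(\pt)=\bigoplus_{\mu\in\Lambda}A^{-n}_{\mu(z)}\,e^\mu .
\end{equation}
For $\mu\in\Lambda_+$, the element $e^\mu\in K_\Gamma(\pt)$ is the line $\C_\mu$ of weight $\mu$ on which $\kappa$ acts by conjugation.

Assume that $n\equiv1,2\pmod4$. Put $\varepsilon(n):=1$ if $n\equiv1,2\pmod8$, and $\varepsilon(n):=-1$ otherwise. Then \eqref{eq:coeff} is the $\F_2$-vector space with basis $e^\mu$, $\mu\in\Lambda_{\varepsilon(n)}$.

\begin{dfn}
The \emph{mod 2 character} $\chi(x)\in\F_2[\Lambda]$ of $x\in KO_G^{-n}(\pt)$ is the restriction of $x$ to $\Gamma$.
\end{dfn}

We write $\ch_S$ for characters restricted to $S$, and $[e^\mu]f$ for the coefficient of $e^\mu$ in $f$. Let $\Delta$ be the restriction of $\prod_{\alpha>0}(1-e^{-\alpha})$ to $S$.

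\begin{lem}\label{lem:selfdual}
Suppose that $\lambda=\lambda^*$ and $\nu=\nu^*$ are highest weights.
\begin{itemize}
\item[\rm(i)] We have $(\omega J)^2=1$ on $V_\lambda$, and $\varepsilon_\lambda=\lambda(z)$.
\item[\rm(ii)] We have $[e^\lambda](\Delta\ch_SV_\nu)\equiv\delta_{\lambda\nu}\pmod2$.
\end{itemize}
\end{lem}
\begin{proof}
(i) The map $(\omega J)^2$ is the scalar $\lambda(z)\varepsilon_\lambda$. On the other hand, $\omega J$ preserves the highest weight line, and an antilinear isometry of a line has square $1$.

(ii) By Weyl's formula, the coefficient is congruent to the number of Weyl conjugates $\tau$ of $\nu+\rho$ that agree with $\lambda+\rho$ on the Lie algebra of $S$. The involution $-w_0$ permutes these $\tau$. A functional fixed by $-w_0$ is determined by its restriction to the Lie algebra of $S$. Hence the only possible fixed point is $\tau=\lambda+\rho$, and it occurs exactly when $\lambda=\nu$.
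\end{proof}

\begin{prp}\label{prp:char}
Let $x\in KO_G^{-n}(\pt)$, where $n\equiv1,2\pmod4$.
\begin{itemize}
\item[\rm(i)] We have $\chi(x)=\sum m_\lambda(x)\ch_SV_\lambda$ modulo $2$. The sum is over the summands of \eqref{eq:iso} with $\lambda(z)=\varepsilon(n)$.
\item[\rm(ii)] If $n\equiv1,2\pmod8$, the image of $x$ in $KO^{-n}(\pt)=\F_2$ is $\chi(x)(1)$.
\item[\rm(iii)] If $\lambda=\lambda^*$ and $\lambda(z)=\varepsilon(n)$, then
\[
m_\lambda(x)=[e^\lambda]\,\Delta\Big(\chi(x)+\sum_{\{\nu,\nu^*\},\ \nu\ne\nu^*}m_\nu(x)\ch_SV_\nu\Big).
\]
\end{itemize}
\end{prp}
\begin{proof}
(i) Let $V_\lambda[\mu]$ denote a weight space for $S$. Suppose first that $\lambda=\lambda^*$. An element of the corresponding summand is represented by a virtual bundle $V_\lambda\otimes E$ on a sphere, on which $c$ acts by $J\otimes j$. Here $\kappa$ acts by $\omega J\otimes j$. By Lemma~\ref{lem:selfdual}(i), the map $\omega J$ is a real structure on $V_\lambda[\mu]$. So the part of weight $\mu$ is the sum of $\dim V_\lambda[\mu]$ copies of $(E,j)$.

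If $\lambda\neq\lambda^*$, the element is the sum of $V_\lambda\otimes E$ and its conjugate. Its part of weight $\mu$ is $(V_\lambda[\mu]\otimes E)\oplus\kappa(V_\lambda[\mu]\otimes E)$, whose class is $\dim V_\lambda[\mu]\cdot\mathsf t(E)$. In both cases $\mu(z)=\lambda(z)$, and (i) follows.

(ii) Forgetting $G$ sends $x$ to $\sum m_\lambda(x)\dim V_\lambda$ modulo $2$. If $\lambda(z)=-1$, then $\dim V_\lambda$ is even, as one sees by restricting along $\varphi$. Now use (i).

(iii) Combine (i) with Lemma~\ref{lem:selfdual}(ii). The terms with $\nu(z)\ne\varepsilon(n)$ do not contribute to the coefficient of $e^\lambda$.
\end{proof}

By Lemma~\ref{lem:selfdual}(i), part (iii) covers every torsion summand of \eqref{eq:iso}. The sum over $\nu$ depends only on the complexification of $x$. It is absent if $n$ is odd or $w_0=-1$.

\section{Computing the index from fixed points}\label{sec:fixed}

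Let $X$ be a closed $G$-manifold. Put $F:=X^S$, and let $N$ be its normal bundle. The element $\omega$ acts on $F$ as an involution, and $\kappa$ preserves each weight subbundle of $N_\C$.

Fix $\xi$ in the Lie algebra of $S$ such that $\langle\mu,\xi\rangle\neq0$ for all nonzero $\mu\in\Lambda$. Write $N_\C=N^+\oplus N^-$ according to the sign of $\langle\mu,\xi\rangle$. An invariant metric identifies $N^-$ with the dual of $N^+$ as a $\Gamma$-bundle.

Since $S$ acts trivially on $TF$, the group $K_\Gamma^{-n}(TF)$ is graded by $\Lambda$. The map $\ind_F$ preserves the grading, because $F$ embeds in a representation of $\Gamma/S$. We extend it to formal series that have, for every real $C$, only finitely many terms with $\langle\mu,\xi\rangle\geq C$. For $a\in KR_G^{-n}(TX)$ we define such a series by
\[
L(a):=\ind_F\Big(a|_{TF}\cdot\det N^-\cdot\sum_{j\geq0}\Sym^j(N^-\oplus N^-)\Big).
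\]
Each coefficient is the index of a Real or Quaternionic symbol on the manifold with involution $(F,\omega)$.

\begin{lem}\label{lem:kill}
Let $Y\subseteq X\setminus F$ be compact and $\Gamma$-invariant. Then there are nonzero $\mu_1,\ldots,\mu_l\in\Lambda_+$ such that $\prod_i(1-e^{\mu_i})=0$ in $K_\Gamma(Y)$.
\end{lem}
\begin{proof}
Let $y\in Y$. Since $S_y\neq S$, some nonzero $\mu\in2\Lambda$ is trivial on $S_y$. The stabilizer $\Gamma_y$ acts on $\C_\mu$ either trivially or through an antilinear involution. In both cases it fixes a nonzero vector. Using a tubular neighbourhood of the orbit and an invariant cutoff function, we obtain an equivariant map $X\to\C_\mu$ that does not vanish at $y$.

By compactness, finitely many of these maps give an equivariant map $f:Y\to\bigoplus_i\C_{\mu_i}$ without zeros. Exterior multiplication by $f$ makes $\Lambda^\bullet(\bigoplus_i\C_{\mu_i})$ an exact complex of $\Gamma$-bundles on $Y$.
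\end{proof}

\begin{thm}\label{thm:fixed}
Let $n\equiv1,2\pmod4$ and $a\in KR_G^{-n}(TX)$. Then $L(a)$ is a Laurent polynomial over $\F_2$, and
\[
\chi(\ind_Xa)=L(a).
\]
In particular, for $n\equiv1,2\pmod 8$ the mod 2 index of $a$ is $L(a)(1)$. Every torsion component of $\ind_Xa$ is obtained by substituting $L(a)$ for $\chi(x)$ in Proposition~\ref{prp:char}{\rm(iii)}.
\end{thm}
\begin{proof}
Restrict $a$ to $\Gamma$. Let $U$ be an invariant open tubular neighbourhood of $F$. Apply Lemma~\ref{lem:kill} to $Y:=X\setminus U$, and put $u:=\prod_i(1-e^{\mu_i})$. Then $ua$ restricts to zero on $TX|_Y$. By (K1) it comes from $K_\Gamma^{-n}(TU)$. By (K2) we therefore have $ua=i_!b$ for some $b\in K_\Gamma^{-n}(TF)$, where $i:F\to X$ is the inclusion. Now \eqref{eq:gysin} gives
\begin{equation}\label{eq:two}
u\cdot\chi(\ind_Xa)=\ind_F(b),\qquad u\cdot a|_{TF}=\lambda_{-1}(N_\C)\,b.
\end{equation}

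Let $d$ be the rank of $N^+$, a locally constant function on $F$. Duality gives $\lambda_{-1}(N^+)=(-1)^d\det N^+\cdot\lambda_{-1}(N^-)$. The Koszul complex shows that $\sum_j\Sym^jN^-$ is inverse to $\lambda_{-1}(N^-)$. Hence, as series,
\[
\lambda_{-1}(N_\C)^{-1}=(-1)^d\det N^-\cdot\sum_{j\ge0}\Sym^j(N^-\oplus N^-).
\]
Solve the second equation of \eqref{eq:two} for $b$ and substitute in the first. The sign disappears because $\ind_F$ takes values in an $\F_2$-vector space. We obtain $u\cdot\chi(\ind_Xa)=u\cdot L(a)$. Each factor $1-e^{\mu_i}$ is invertible as a series, so $u$ can be cancelled. The remaining assertions follow from Proposition~\ref{prp:char}.
\end{proof}

\begin{cor}\label{cor:vanish}
Suppose that $X^S=\varnothing$. Then $\ind_X:KR_G^{-n}(TX)\to KO_G^{-n}(\pt)$ is zero for every $n$. If $X$ is connected and spin, then all its $KO$-characteristic numbers vanish.
\end{cor}
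\begin{proof}
We have $X^T=\varnothing$, so the complex index vanishes by \cite{ASe1}. This disposes of the torsion free components. The torsion components vanish by Theorem~\ref{thm:fixed}. For the last assertion, replace $G$ by a finite cover that preserves the spin structure. The $KO$-characteristic numbers are the indices of the Dirac operator twisted by polynomials in the equivariant bundles $\Lambda^iTX$.
\end{proof}

\begin{cor}\label{cor:isolated}
Let $X$ be a spin $G$-manifold of dimension $n\equiv2\pmod8$ such that $X^S$ is finite, and let $W$ be a real $G$-bundle. Then $\omega$ acts freely on $X^S$. Form the series
\[
\sum_{p\in X^S/\omega}\frac{\ch_SW_p}{\prod_\beta(e^{\beta/2}-e^{-\beta/2})}\pmod 2,
\]
where $\beta$ runs over the weights of $N^+_p$. Its part supported on $\Lambda_+$ is the mod 2 character of the index of the Dirac operator twisted by $W$.
\end{cor}
\begin{proof}
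The element $\xi$ defines a complex structure on $T_pX$. If $\omega p=p$, then $d\omega$ is antilinear for this structure. Since $n/2$ is odd, $\omega$ would reverse the orientation. This is impossible because $G$ is connected.

Thus $F$ is a union of orbits $\Gamma/S$. For each of them $K_\Gamma^{-n}(\Gamma/S)=K_S^{-n}(\pt)$, and the index is the map $\mathsf t$ in each weight. This map is reduction modulo $2$ for weights in $\Lambda_+$, and zero for weights in $\Lambda_-$. It is applied to the complex local term $a_p/\lambda_{-1}(T_pX\otimes\C)$. Up to sign, this term is the displayed fraction \cite{AB}.
\end{proof}

\section{Computing the index when $X$ is homogeneous}\label{sec:homog}

In this section $H\subseteq G$ is a closed connected subgroup and $X=G/H$. Fix an invariant inner product on $\g g$, and write $\g g=\g h\oplus\g p$. Choose maximal tori $T_H\subseteq T$, and write $\g t=\g t_H\oplus\g a$ orthogonally. Then $\g a\subseteq\g p$ and $\dim\g a=r$. We identify weights with elements of $\g t_H$ or $\g t$. We fix positive roots for $H$, with half-sum $\rho_H$ and longest element $w_0^H$.

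\subsection{Homogeneous Dirac operators}
Let $\Cl(\g p)$ be the Clifford algebra with relations $x^2=-|x|^2$.

\begin{dfn}
A \emph{symbol module of degree $n$} is a finite dimensional graded real module $E$ over $\Cl(\g p)\mathbin{\hat\otimes}C_n$ with a compatible even action of $H$. Here $H$ acts on $\g p$ by $\Ad$ and on $C_n$ trivially.
\end{dfn}

The bundle $G\times_HE$ carries an odd self-adjoint Dirac operator that anticommutes with the generators of $C_n$. Its index $\ind(E)\in KO_G^{-n}(\pt)$ is the class of its kernel, and does not depend on the terms of order zero.

\begin{rmk}
The symbols of these operators generate $KR_G^{-n}(TX)=KR_H^{-n}(\g p)$. This is equivariant Bott periodicity in its Clifford form \cite[\S5]{Kas}. So the classes $\ind(E)$ determine the index of every homogeneous real elliptic operator.
\end{rmk}

For $y\in\g h$, let $\gamma(y)\in\g{spin}(\g p)\subseteq\Cl(\g p)$ be the element with $[\gamma(y),x]=[y,x]$ for $x\in\g p$. Then $\pi(y):=y-\gamma(y)$ defines a semisimple action of $\g h$ on $E$ that commutes with both Clifford algebras. For $\nu\in\g t_H$, put $\nu^*:=-w_0^H\nu$. We say that $E$ has \emph{parameter} $\nu$ if every constituent of $(E_\C,\pi)$ has highest weight $\nu-\rho_H$ or $\nu^*-\rho_H$. By the isotypic decomposition for $\pi$, every symbol module is a direct sum of modules that have a parameter.

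If $\nu\neq\nu^*$, then multiplication by $i$ and $-i$ on the two isotypic parts of $E_\C$ defines an invariant complex structure on $E$. So $\ind(E)$ is the realification of a complex index. That index is given by Bott's theorem, and it is zero for $r\geq1$ because $X^T=\varnothing$. It remains to treat the case $\nu=\nu^*$.

\begin{dfn}
The parameter $\nu$ is \emph{admissible} if it is regular for $G$ and $\lambda:=\nu-\rho_G$ is a weight of $T$. Here the positive roots of $G$ are taken to be those that are positive on $\nu$.
\end{dfn}

\subsection{The kernel}
Assume that $\nu=\nu^*$. If $\nu$ is admissible, then $T$ is its centralizer in $G$. In this case $\g p_\C=\g p^-\oplus\g a_\C\oplus\g p^+$, according to the sign of the weights on $\nu$. We put
\[
E^\nu:=\{e\in E_\C:\ \g p^-e=0,\text{ and $e$ has weight $\nu-\rho_H$ for }\pi\}.
\]
This space is stable under $\Cl(\g a)\mathbin{\hat\otimes}C_n=C_{n,r}$. The vectors killed by $\g p^-$ form the weight space for $\gamma(\g t_H)$ of weight $-\rho_{\g p}$, where $\rho_{\g p}$ is the half-sum of the weights of $\g p^+$. Let $P$ be the projection onto this weight space.

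\begin{prp}\label{prp:kernel}
There is a $G$-invariant Dirac operator $D$ on $G\times_HE$ with the following properties.
\begin{itemize}
\item[\rm(i)] If $\nu$ is not admissible, then $\ker D=0$.
\item[\rm(ii)] If $\nu$ is admissible, then $(\ker D)_\C=V_\lambda\otimes\Hom_H(V_\lambda,E_\C)$. For a highest weight vector $v\in V_\lambda$, the map $\phi\mapsto P\phi(v)$ is an isomorphism of graded $C_n$-modules from $\Hom_H(V_\lambda,E_\C)$ onto $E^\nu$.
\end{itemize}
\end{prp}

The proof is given in Appendix~\ref{app}. In (ii), the tensor $v'\otimes\phi$ stands for the section $g\mapsto\phi(g^{-1}v')$.

\subsection{The real structure}
We can now compute the index.

\begin{thm}\label{thm:homog}
Let $E$ be a symbol module of degree $n$ with parameter $\nu=\nu^*$.
\begin{itemize}
\item[\rm(i)] If $\nu$ is not admissible, or if $k(G)\neq k(H)$, then $\ind(E)=0$.
\item[\rm(ii)] Otherwise $V_\lambda$ is self-dual, $E^\nu$ is an $\varepsilon_\lambda$-module over $C_{n,r}$, and
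\[
\ind(E)=\eta^r\,[E^\nu]\,V_\lambda .
\]
\item[\rm(iii)] In case {\rm(ii)}, if $E$ is irreducible then $[E^\nu]$ generates $A_{\varepsilon_\lambda}^{-(n-r)}$.
\end{itemize}
In particular, for $r\ge1$ the index of every homogeneous real operator on $G/H$ vanishes unless $r\leq2$ and $k(G)=k(H)$.
\end{thm}

\begin{proof}
By Proposition~\ref{prp:kernel}(i) we may assume that $\nu$ is admissible. Let $u\in H$ represent $w_0^H$. Then $\Ad(u)\nu=-\nu$. So $u$ normalizes $T$ and represents the longest element $w_0$ for $G$ as well. It follows that $w_0\lambda=-\lambda$. Moreover $w_0$ preserves $\g t_H$ and $\g a$, and its $-1$-eigenspace $\g a^-$ on $\g a$ satisfies
\begin{equation}\label{eq:aminus}
\dim\g a^-=k(G)-k(H).
\end{equation}

Conjugation of sections acts on $V_\lambda\otimes\Hom_H(V_\lambda,E_\C)$ by $J\otimes j$, where $(j\phi)(v'):=\overline{\phi(J^{-1}v')}$. Hence $m_\lambda(\ind E)$ is the class of the $\varepsilon_\lambda$-module $(\Hom_H(V_\lambda,E_\C),j)$, and the other components vanish.

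The map $u^{-1}J^{-1}$ is an antilinear isometry of the highest weight line. So we can choose $v$ with $J^{-1}v=uv$. Define $\kappa_E(e):=u\bar e$ for $e\in E_\C$. Since $u\in H$, we have
\[
(j\phi)(v)=\overline{\phi(uv)}=\kappa_E(\phi(v)).
\]
The map $\kappa_E$ sends the $\gamma(\g t_H)$-weight $\beta$ to $-w_0^H\beta$, and this operation fixes $-\rho_{\g p}$. Thus $\kappa_E$ commutes with $P$. By Proposition~\ref{prp:kernel}(ii), it preserves $E^\nu$ and has square $\varepsilon_\lambda$ there. Furthermore, $m_\lambda(\ind E)$ is the class of $(E^\nu,\kappa_E)$ as a module over $C_n$.

For $a\in\g a$, acting by Clifford multiplication, we have $\kappa_E\,a=w_0(a)\,\kappa_E$. Suppose that $\g a^-$ contains a unit vector $a$. Then $ia$ is odd, has square $1$, commutes with $\kappa_E$, and anticommutes with the generators of $C_n$. So $E^\nu$ extends to $C_{n+1}$ and its class is zero. By \eqref{eq:aminus}, this proves (i). If $\g a^-=0$, then $\kappa_E$ commutes with all of $C_{n,r}$, and (ii) follows from Lemma~\ref{lem:eta}.

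For (iii), let $U_\nu$ be the irreducible $\g h$-module of highest weight $\nu-\rho_H$. We have $E_\C\cong\Lambda^\bullet\g p^+\otimes U_\nu\otimes E^\nu$. Let $Q\subseteq E^\nu$ be a graded $C_{n,r}$-submodule that is stable under $\kappa_E$. Under the Clifford algebras and $\pi(\g h)$ it generates $E':=\Lambda^\bullet\g p^+\otimes U_\nu\otimes Q$. This space is stable under $\g h$, and hence under $H$. It is stable under conjugation because $\overline Q=u^{-1}Q\subseteq E'$. If $E$ is irreducible, then $E'$ is $0$ or $E_\C$. So $E^\nu$ is an irreducible $\varepsilon_\lambda$-module, which proves (iii).

The last assertion follows from $\eta^3=0$ and the discussion of the case $\nu\neq\nu^*$.
\end{proof}

\begin{cor}\label{cor:dirac}
Suppose that $r\in\{1,2\}$, that $k(G)=k(H)$, and that $H\to\mathrm{SO}(\g p)$ lifts to $\mathrm{Spin}(\g p)$. Let $U$ be an absolutely irreducible real $H$-module of highest weight $\mu$, and put $\nu:=\mu+\rho_H$. Let $D_U$ be the Dirac operator of $G/H$ twisted by $G\times_HU$, in degree $n=\dim G/H$.

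If $\nu$ is not admissible, then $\ind D_U=0$. If $\nu$ is admissible, then $\ind D_U$ is the nonzero element of $A^{-n}_{\varepsilon_\lambda}V_\lambda\cong\Z/2$. In that case, for $n\equiv1,2\pmod8$, the mod 2 index of $D_U$ is the parity of
\[
\dim V_\lambda=\prod_{\alpha>0}\frac{(\mu+\rho_H,\alpha)}{(\rho_G,\alpha)}.
\]
\end{cor}
\begin{proof}
The symbol module is $E=\Cl(\g p)\otimes U$, where $H$ acts on the first factor by left multiplication through $\mathrm{Spin}(\g p)$. So $\pi$ is the action on $U$, and $E$ has parameter $\nu=\nu^*$.

Suppose that $\nu$ is admissible. Then $\dim E^\nu=2^n/2^{(n-r)/2}=2^{(n+r)/2}$. Hence the complexification of $C_{n,r}$ is $\mathrm{End}(E^\nu)$, and $C_{n,r}$ is the commutant of the even map $\kappa_E$. It is therefore a graded matrix algebra over $\R$ if $\varepsilon_\lambda=1$, and over the quaternions if $\varepsilon_\lambda=-1$. This forces $n-r\equiv0$ or $4\pmod 8$, respectively. In both cases periodicity identifies $A_{\varepsilon_\lambda}^{-(n-r)}$ with $KO^0(\pt)$, and $[E^\nu]$ is a generator. Its product with $\eta^r$ is nonzero. The last assertion follows by forgetting $G$.
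\end{proof}

\section{Examples of explicit computations}\label{sec:ex}

The first example uses Section~\ref{sec:fixed}, and the other two use Section~\ref{sec:homog}.

\begin{ex}
Let $G=\mathrm{SU}(2)$. Let $t\in S$ act on $\mathbb HP^2$ by the matrix $\operatorname{diag}(t^{1/2},t^{3/2},t^{5/2})$, which is well defined up to sign. Put $X:=G\times_S\mathbb HP^2$. This is a $10$-manifold with six $S$-fixed points, and $\omega$ exchanges the fibres over the two poles of $G/S$. The sum of the weights at each fixed point is even, as the table shows. Hence $w_2(X)$ vanishes on a section of $X\to S^2$, and $X$ is spin.

Let $W$ be the third $KO$-Pontryagin class of $TX$ \cite{ABP}. At a fixed point with weights $m_1,\dots,m_5$, its character is the third elementary symmetric function of the $t^{m_i}+t^{-m_i}-2$. Put $s:=t+t^{-1}$. Modulo $2$, the terms in Corollary~\ref{cor:isolated} are as follows.
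\[
\begin{array}{|c|c|c|c|}\hline
\text{weights}&\text{numerator}&\text{denominator}&\text{quotient}\\\hline
1,2,2,2,3&s^7+s^4&s^4(s+1)&s^2+s+1\\
1,1,2,2,4&s^8+s^6&s^5&s^3+s\\
1,2,2,3,4&s^7+s^6&s^5(s+1)&s\\\hline
\end{array}
\]
The sum is $s^3+s^2+s+1$. Its part supported on $\Lambda_+$ is $s^2+1=t^2+1+t^{-2}$. So the equivariant index is $\eta^2$ times the adjoint representation. The corresponding $KO$-characteristic number of $X$ is $1$.
\end{ex}

\begin{ex}
Let $X=\mathrm{SU}(4)/\mathrm{SO}(4)$, a spin manifold of dimension $9$. Here $r=1$ and $k(G)=k(H)=2$. The irreducible modules of $\mathrm{SO}(4)$ are $\C^p\otimes\C^q$ with $p\equiv q\pmod2$, and all of them are real. In the standard coordinates for $\mathrm{Spin}(6)$ we have $\nu=(p/2,q/2,0)$. This is admissible exactly when $p=2a$ and $q=2b$ for integers $a\neq b$. In that case
\[
\dim V_\lambda=a^2b^2|a^2-b^2|/12 .
\]
So the mod 2 index of $D_U$ is $1$ exactly when one of $p,q$ is $2$ modulo $4$ and the other is $4$ modulo $8$.
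\end{ex}

\begin{ex}
Let $X=E_6/F_4$, of dimension $26$. Here $r=2$ and $k(G)=k(H)=4$. Write $\mu=(\mu_1,\mu_2,\mu_3,\mu_4)$ in terms of fundamental weights, where the last two nodes are short. Each short simple coroot of $F_4$ is the sum of two simple coroots of $E_6$, on which $\nu$ takes equal values. So $\nu$ is admissible exactly when $\mu_3$ and $\mu_4$ are odd. In Bourbaki's numbering,
\[
\lambda_2=\mu_1,\quad\lambda_4=\mu_2,\quad\lambda_3=\lambda_5=\tfrac{\mu_3-1}2,\quad\lambda_1=\lambda_6=\tfrac{\mu_4-1}2 .
\]
For $\mu=(0,0,1,1)$ we get $\lambda=0$, and the mod 2 index is $1$. Thus $D_U$ has a kernel for every metric on $X$ and every orthogonal connection on $G\times_HU$. For $\mu=(1,0,1,1)$ we get the adjoint module, of dimension $78$. The ordinary mod 2 index then vanishes, but the equivariant one does not.
\end{ex}

\appendix
\section{Proof of Proposition~\ref{prp:kernel}}\label{app}

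Let $(x_i)$ be an orthonormal basis of $\g p$. Let $\Omega_G$ and $\Omega_H$ be the Casimir elements, normalized so that $\Omega_G$ acts on $V_\lambda$ by $|\lambda+\rho_G|^2-|\rho_G|^2$, and likewise for $H$. Kostant \cite{Ko1} constructs an $H$-invariant cubic element $q\in\Cl(\g p)$ such that $D:=\sum_ix_i\otimes x_i+1\otimes q\in U(\g g)\otimes\Cl(\g p)$ satisfies
\[
D^2=\Omega_G\otimes1-\delta(\Omega_H)+|\rho_G|^2-|\rho_H|^2,
\]
where $\delta(y):=y\otimes1+1\otimes\gamma(y)$ for $y\in\g h$.

Let $\g g$ act on $C^\infty(G,E)$ by right derivatives. Then $D$ is a real Dirac operator on the space $C^\infty(G,E)^H$ of sections. The operators $\delta(y)+\pi(y)$ kill sections, and $\delta$ commutes with $\pi$. So $\delta(\Omega_H)$ acts on sections as $\pi(\Omega_H)=|\nu|^2-|\rho_H|^2$. By the Peter--Weyl theorem,
\begin{equation}\label{eq:PW}
(\ker D)_\C=\bigoplus_{|\lambda+\rho_G|=|\nu|}V_\lambda\otimes\Hom_H(V_\lambda,E_\C).
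\end{equation}

Write $E_\C=\Sigma\otimes U_\nu$, where $U_\nu$ is the irreducible $\pi$-module of highest weight $\nu-\rho_H$ and the Clifford algebras act on $\Sigma$. Under $\gamma$, both $\Sigma$ and $\Sigma^*$ have character $m\prod_\beta(e^{\beta/2}+e^{-\beta/2})$ for some integer $m$. Here $\pm\beta$ runs over the pairs of nonzero weights of $\g p_\C$. We have
\[
\Hom_H(V_\lambda,E_\C)=\Hom_{\g h}(V_\lambda\otimes\Sigma^*,U_\nu).
\]
The following dimension count is that of \cite{Ko1,MZ}. By Weyl's formula, the dimension is $m$ times the coefficient of $e^\nu$ in
\begin{equation}\label{eq:prod}
\ch V_\lambda|_{T_H}\cdot\prod_\beta(e^{\beta/2}+e^{-\beta/2})\prod_{\alpha}(e^{\alpha/2}-e^{-\alpha/2}),
\end{equation}
where $\alpha$ runs over the positive roots of $H$.

Counted with multiplicity, the $\pm\alpha$ and $\pm\beta$ are the nonzero restrictions of the roots of $G$. Every half-sum of the positive roots of $G$ with signs is a weight of the $\g g$-module $V_{\rho_G}$. So each exponent in the expansion of \eqref{eq:prod} is the orthogonal projection to $\g t_H$ of a weight $\tau$ of $V_\lambda\otimes V_{\rho_G}$. Such a weight satisfies $|\tau|\leq|\lambda+\rho_G|$. Equality holds only for the Weyl conjugates of $\lambda+\rho_G$, which have multiplicity one.

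Suppose that $|\lambda+\rho_G|=|\nu|$. Then the exponent $\nu$ can arise only from $\tau=\nu$, and $\nu$ must be conjugate to $\lambda+\rho_G$. This proves (i), and shows that for admissible $\nu$ only $\lambda=\nu-\rho_G$ contributes to \eqref{eq:PW}. For this $\lambda$, no root of $G$ restricts to zero on $\g t_H$, and $e^\nu$ occurs in \eqref{eq:prod} exactly once, with sign $+$. So $U_\nu$ has multiplicity $m$ in $V_\lambda\otimes\Sigma^*$.

Let $\Sigma_0\subseteq\Sigma$ be the subspace killed by $\g p^-$. It is the lowest weight space, of weight $-\rho_{\g p}$ and dimension $m$. Its dual $\Sigma_0^*$ is the highest weight space of $\Sigma^*$. Hence $v\otimes\Sigma_0^*$ consists of highest weight vectors for $\g h$, of weight $\lambda|_{\g t_H}+\rho_{\g p}=\nu-\rho_H$. By the dimension count, it contains all of them. A homomorphism $V_\lambda\otimes\Sigma^*\to U_\nu$ is therefore the same as a linear map from $v\otimes\Sigma_0^*$ to the highest weight line of $U_\nu$. This says that $\phi\mapsto P\phi(v)$ is a bijection onto $E^\nu$. It respects the grading and the action of $C_n$, because $P$ does. \qed

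\end{document}
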